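# Exact exponents for the ultra-slow relaxation of order in the critical random Ising chain: multifractal moments and a log-normal plateau

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine rigorously how the bulk magnetization $m(t)$ of the random transverse-field Ising chain relaxes after a quench from the fully ordered state to the critical point. For every $q>0$ the disorder average of $|m(t)|^q$ equals $\Gamma^{-a(q)}$ up to powers of $\ln\Gamma$. Here $\Gamma=\min(\ln t,\sqrt L)$, $L$ is the length of the chain, and $a(q)$ is explicit and nonlinear. In particular, the mean modulus decays as $(\ln t)^{-a}$ and saturates at $L^{-a/2}$, with $a=(3-\sqrt{5+8/\pi})/2=0.1265\ldots$. The long-time values are asymptotically log-normal, with typical size $L^{-(\ln2)/6}$. These results replace numerical estimates of the exponents and rule out the stretched-exponential law proposed for the typical value. The proofs use no renormalization-group approximation.

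## 1. Introduction

After a quench, the order parameter of a homogeneous Ising chain decays exponentially. Disorder makes the relaxation far slower. The critical point of the random chain is an infinite-randomness fixed point, where times and lengths are related by $\ln t\sim L^{1/2}$ [1]. Roósz, Lin and Iglói [2] studied the quench from the fully ordered state to this point numerically, for $L\le256$. They found for the average magnetization and its long-time plateau

$$\overline m(t)\sim(\ln t)^{-a},\qquad \overline{m_p}(L)\sim L^{-b},\qquad a\approx0.14,\quad b\approx0.069, \tag{1}$$

and they proposed a typical plateau value $\exp(-CL^{0.069})$. The decay laws are reviewed in [3]. We know of no derivation of the exponents.

Concerning analytical results, Vosk and Altman [4] used the strong-disorder renormalization group to predict that the signed average decays as $(\ln t)^{-(3-\sqrt5)/2}$. This exponent, $0.38$, is much larger than the one in (1). Decimations across a given bond form a renewal process, as found in [5, 6] and proved for a Brownian potential by Cheliotis [7]. Its generating function contains the exponent $(3-\sqrt{5+4z})/2$. It has been applied to the entanglement spectrum [8] and, closest in spirit to our work, to multifractal ground-state overlaps [9]. Rigorous relations between the extrema of a random walk and spectral or thermal quantities were obtained in [10, 11]. Recently the lowest mode of the random hopping chain was used to prove a lower bound on transport [12].

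In the present paper we show that a decimated cluster does not erase the magnetization of a sample. It multiplies it by a cosine. More precisely, $|m(t)|$ is comparable to $\prod_k|\cos\varepsilon_kt|$, where the product runs over the fermion modes that have one half on each side of the observed spin. Inserting $z=2/\pi$, the mean of $|\cos|$, into the known renewal exponent gives

$$a=\frac{3-\sqrt{5+8/\pi}}{2}=0.1265\ldots,\qquad b=\frac a2=0.0632\ldots. \tag{2}$$

The main work is to prove the product formula for the microscopic chain, where all modes are excited, with enough precision to control rare samples.

Section 2 describes the model and the method. Section 3 states and proves the results, and section 4 discusses them. Three appendices contain the estimates on localization, renewal and eigenvectors.

## 2. The model and the method

We consider the open chain

$$\mathcal H=-\frac12\sum_{i=1}^{L-1}J_i\sigma_i^x\sigma_{i+1}^x-\frac12\sum_{i=1}^Lh_i\sigma_i^z .$$

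All $J_i$ and $h_i$ are independent copies of a variable $w\in(0,1]$, so the chain is critical. We assume that $\ln w$ has a density of bounded variation and that $cu^C\le\mathbb P(w\le u)\le Cu^c$ for $0<u\le1$. The uniform distribution of [2] is included. Constants $c,C$ depend only on this law and on the moment $q$.

Let $|\!\Uparrow\rangle$ be the state with all $\sigma_i^x=1$, and put

$$m(t)=\langle\Uparrow\!|\sigma_l^x(t)|\!\Uparrow\rangle,\qquad l=\lceil L/2\rceil,\qquad \Gamma=\min(\ln t,\sqrt L).$$

This is the real part of the off-diagonal matrix element used in [2]. There the magnetization is obtained from a determinant and its logarithm is analysed, so we read (1) as a statement about $|m|$.

### 2.1. Free-fermion representation

The Jordan–Wigner transformation gives Majorana operators $a_1,\dots,a_{2L}$ on a line, with consecutive bonds $h_1,J_1,h_2,\dots,h_L$. Add a decoupled spin $0$ and denote its Majorana operators by $a_{2L+1},a_0$. We call the sites $0$ and $2L+1$ auxiliary.

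The even superposition $\Psi$ of the two fully ordered states is Gaussian and pairs $a_{2i}$ with $a_{2i+1}$ for $0\le i\le L$. By spin-flip symmetry $m=\langle\Psi|\sigma_0^x\sigma_l^x(t)|\Psi\rangle$, and $\sigma_0^x\sigma_l^x\propto a_0a_1\cdots a_{2l-1}$. Thus $m$ is an overlap of two pure Gaussian states. For covariance matrices $M,M'$ the fourth power of the modulus of such an overlap is $|\det\frac12(M+M')|$ [13]. After the gauge transformation $\mathrm{diag}(\mathrm i^{\,j})$ this gives

$$|m|^4=|\det A|,\qquad A=\tfrac12(S_t+DS_tD),\qquad S_t=U^*SU,\qquad U=e^{-\mathrm iTt}. \tag{3}$$

The matrices are as follows.

- $T$ is the symmetric tridiagonal matrix with zero diagonal and the bonds as off-diagonal entries. It vanishes on the auxiliary sites.
- $S$ is $-1$ on the sites $j\le2l-1$ and $+1$ on the others.
- $D$ is a symmetric involution that exchanges, up to sign, the sites $2i$ and $2i+1$. It commutes with $S$.

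Appendix A shows that a longer chain can be truncated to $O((\ln t)^5)$ spins, with an error that is a negative power of $t$. We may therefore assume $\Gamma^2\le L\le C\Gamma^5$. Set

$$N=2L,\qquad \ell=\ln N,\qquad \Delta=\ell^2,\qquad K=\lceil\ell^{15}\rceil,\qquad x_0=K^2 .$$

A quantity is *negligible* if it is $O(N^{-p})$ for every $p$, and $\approx$ means equality up to a negligible error.

### 2.2. Random-walk picture

We call the bond $w_0=h_l$ the *cut*. It separates two sides $s=1,2$, each with an odd number $n_s=L+O(1)$ of non-auxiliary sites. On each side we number the sites outwards, write $w_j$ for the bond $(j,j+1)$, and define

$$V_s(j)=\sum_{i<j}(-1)^i\ln w_i .$$

On odd sites this is a symmetric random walk whose steps have exponential moments. The Komlós–Major–Tusnády theorem [14] couples such a walk to a Brownian motion so that their distance over $n$ steps exceeds $C\ln n+u$ with probability at most $Ce^{-cu}$. Let $W_1,W_2$ be the resulting independent paths. Beyond the end of a side we continue $W_s$ as a line of slope $+1$.

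For $x>0$, let $\tau_s(x)$ be the first time at which the range of $W_s$ equals $x$. Put $\chi_s(x)=+1$ if $W_s$ is then at its maximum, and $\chi_s(x)=-1$ otherwise. Define

$$r_s(x)=\max_{u\le\tau_s(x)}W_s(u)+\min_{u\le\tau_s(x)}W_s(u),\qquad Z=\tfrac12(r_1+r_2).$$

Then $r_s$ is 1-Lipschitz with $r_s'=\chi_s$, and $x-r_s(x)$ is nondecreasing. Let $\nu(x,y)$ be the number of zeros of $Z$ in $(x,y]$. The *past at scale $x$* consists of both paths up to $\tau_s(x)$.

We compute probabilities with unstopped Brownian paths. They agree with the actual paths up to scale $x$, except with probability $Ce^{-cL/x^2}$.

**Lemma 1.**

(a) *Given the past at scale $x$, the ratio $[r_s(y)-r_s(x)]/(y-x)$ equals $\chi_s(x)$ with probability $x/y$, and is otherwise uniform on $[-1,1]$. The sign $\chi_s$ flips at rate $dx/x$. Unconditionally, $r_s(x)$ is uniform on $[-x,x]$.*

(b) *The logarithms of the zeros of $Z$ form a renewal process. Its gaps have Laplace transform $1/(p^2+3p+1)$, hence mean $3$ and variance $7$.*

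(c) *For $0<z<1$ and $a=(3-\sqrt{5+4z})/2$, almost surely*

$$z\,(x/y)^a\le\mathbb E\big[z^{\nu(x,y)}\,\big|\,\text{past at scale }x\big]\le C_z\,(x/y)^a .$$

The renewal law is that of [5–7]. Appendix B gives a short proof, which includes the uniformity in the past that we need.

### 2.3. Modes that cross the cut

An eigenvector $\psi$ of $T$ with eigenvalue $E$ has *scale* $\ln(1/|E|)$. Let $d(\psi)$ be the smaller of the norms of its restrictions to the two sides. The *box* consists of the first $n_0$ sites of both sides, where $n_0$ is an odd integer nearest to $x_0^5$. Write

$$\mathcal Q_x(i,j)=\sum_{|E|\ge e^{-x}}|\psi_E(i)\psi_E(j)| .$$

Let $G$ be the event on which the following hold.

- **(G1)** All bonds exceed $e^{-\Delta}$, and $|V_s(j)-W_s(u)|\le C\Delta$ for $|u-j|\le1$.
- **(G2)** Removing any one bond leaves two blocks whose positive eigenvalues $\lambda$ and $\mu$ satisfy $|\ln\lambda-\ln\mu|\ge e^{-\Delta}$. The same holds for the isolated box.
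- **(G3)** For $x=\ell^3$ and $x=x_0$, we have $\mathcal Q_x(i,j)\le e^{-x^{3/2}}$ whenever $|i-j|\ge x^4$.

The complement of $G$ has negligible probability (appendices A and C).

A scale $x$ is *stable* if each $W_s$ either rises by $x+10K$ before any fall of $x-10K$, or falls by $x+10K$ before any rise of $x-10K$. Both $\chi_s$ are then constant within $10K$ of $x$.

*Grid points* are the multiples of $K$ that are at least $x_0$. A grid point $x$ is *bad* if $|Z(x)|\le3K$ and, in addition, $x$ is unstable or $x-r_s(x)\le10K$ for some $s$. A zero $x^*$ of $Z$ is *regular* if $Z$ changes sign there and some grid point within distance $K$ is not bad. In that case $Z(x)=\pm(x-x^*)$ for $|x-x^*|\le9K$.

**Proposition 2.** *On $G$ the following hold.*

(a) *An eigenvector of scale $x\ge0$ with $|Z(x)|\ge K$ has negligible $d$.*

(b) *To each regular zero $x^*$ belongs a crossing mode. This is a pair of unit vectors $u,v$ on opposite sublattices with*

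$$Tu=\varepsilon v,\qquad Tv=\varepsilon u,\qquad \ln(1/\varepsilon)=x^*+O(\Delta),\qquad Su\approx-u,\qquad Sv\approx v .$$

*Both vectors are negligible within $2\ell^{12}$ sites of the cut. Apart from $(u\pm v)/\sqrt2$, every eigenvector with scale within $K$ of $x^*$ has negligible $d$.*

(c) *Among the eigenvectors of scale at most $x_0$, all but $Cx_0^4$ have negligible $d$. The exceptions are negligibly close to distinct eigenvectors of the box, of scale at most $x_0+1$.*

The proof is in appendix C. We record two further facts.

**Complete intervals.** Suppose that an interval between two grid points contains no bad point and that $|Z|>3K$ at its ends. Then every eigenvector with scale in the interval either belongs to a crossing mode or has negligible $d$.

To see this, let $|Z(x)|<K$. The nearest grid point is stable, so $Z$ is linear around it. A zero slope would propagate from grid point to grid point up to the ends, which is impossible. Hence $x$ is within $K$ of a regular zero, and Proposition 2(b) applies.

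**Bad points are rare.** Condition on the past at scale $x-10K$. A path with $\chi_s=+1$ is at its maximum $M$. It meets the stability condition if it reaches $M+20K$ before $M+30K-x$, and the case $\chi_s=-1$ is symmetric. So $x$ is unstable with conditional probability at most $CK/x$.

Since the $r_s$ are independent and uniform, $\mathbb P(x\text{ bad})\le CK^2/x^2$. Badness is determined by the past at scale $x+10K$. Lemma 1(c) and $a<1$ therefore give

$$\sum_{\text{grid }x\in[x',x'']}\mathbb E\big[z^{\nu(x+10K,\,x'')};\,x\text{ bad}\big]\le C\,\frac K{x'}\Big(\frac{x'}{x''}\Big)^a . \tag{4}$$

## 3. Relaxation of the magnetization

For $q>0$ define

$$z_q=\frac1\pi\int_0^\pi|\cos\theta|^q\,d\theta,\qquad a(q)=\frac{3-\sqrt{5+4z_q}}2 .$$

**Theorem 1.** *For each $q>0$ there is a constant $C$ such that, for all $t$ and $L$ with $\Gamma\ge C$,*

$$(\ln\Gamma)^{-C}\,\Gamma^{-a(q)}\le\mathbb E\,|m(t)|^q\le(\ln\Gamma)^{C}\,\Gamma^{-a(q)} .$$

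The case $q=1$ is (2), and $a(2)=(3-\sqrt7)/2$. No time average is taken.

Let $m_p$ have the limiting law of $m(t)$ when the sample is random, $t$ is uniform on $[0,t_{\max}]$, and $t_{\max}\to\infty$ at fixed $L$.

**Theorem 2.** *As $L\to\infty$,*

$$\frac{\ln|m_p|+\frac{\ln2}{6}\ln L}{\sqrt{\ln L}}$$

*converges in law to a centred Gaussian of variance $\pi^2/72+7(\ln2)^2/54$.*

### 3.1. The product formula

**Proposition 3.** *On $G$, take any set of crossing modes and put $\theta_k=\varepsilon_kt$. Then*

$$|m|\le\prod_k\big(|\cos\theta_k|+N^{-5}\big). \tag{5}$$

*Suppose also that the other eigenvectors split into a frozen set, with phases $|Et|\le N^{-5}$, and a rest with $\sum d(\psi)^2\le1/100$. Then*

$$|m|\ge\tfrac12\prod_k\big(|\cos\theta_k|-N^{-5}\big)_+ . \tag{6}$$

*Both bounds remain true if the phases $Et$ in $U$ are replaced by arbitrary real numbers, opposite for $\pm E$.*

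*Proof.* Put $R=S_t-S$. We first show that $RDu\approx0$ and $RDv\approx0$ for each crossing mode.

Let $f$ be a unit vector in the span of the eigenvectors of scale greater than $\ell^3$. Numbering the sites from left to right,

$$w_{j,j+1}\big[u(j+1)f(j)-u(j)f(j+1)\big]=\sum_{i\le j}\big[(Tu)(i)f(i)-u(i)(Tf)(i)\big].$$

The right side is at most $2e^{-\ell^3}$ in modulus. One of $u(j),u(j+1)$ vanishes, so $|\langle Du,f\rangle|\le2Ne^{\Delta-\ell^3}$.

Thus, up to a negligible error, $Du$ is a combination of auxiliary sites and eigenvectors of scale at most $\ell^3$. It also lies on one side, far from the cut. By (G3), $UDu$ stays on that side, which gives $RDu\approx0$. The same argument applies to $v$. It also shows that the vectors $u_k,v_k,Du_k,Dv_k$ are orthonormal up to negligible errors. Let $\mathcal V$ be their span.

Since $Uu=u\cos\theta-\mathrm iv\sin\theta$, and similarly for $v$, we find

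$$Au\approx-\cos\theta\,(u\cos\theta+\mathrm iv\sin\theta),\qquad Av\approx\cos\theta\,(v\cos\theta+\mathrm iu\sin\theta).$$

The matrix $A$ is a Hermitian contraction that commutes with $D$. Up to negligible errors, the eigenvalues of $A^2$ are therefore $\cos^2\theta_k$, four times each, and those of its compression to $\mathcal V^\perp$. As $|m|^8=\det A^2$, this proves (5).

For (6), use $1-A^2=\frac14(R-DRD)^2$ and the $D$-invariance of $\mathcal V^\perp$. The trace of $1-A^2$ over $\mathcal V^\perp$ is then at most $\|R(1-P)\|_{\rm HS}^2$, where $P$ projects on the chosen crossing modes.

Every eigenvector satisfies $\|R\psi\|\le4d(\psi)$, and $R$ vanishes on the auxiliary sites. The block of $R$ inside the frozen set has norm at most $2N^{-5}$. The block between frozen and crossing vectors is negligible. Since $R$ is Hermitian,

$$\|R(1-P)\|^2_{\rm HS}\le32\sum_{\rm rest}d(\psi)^2+o(1)\le\tfrac12 .$$

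The eigenvalues of the compression therefore have product at least $1/2$, and (6) follows. No step used the values of the phases outside the frozen set. ∎

### 3.2. Average magnetization

We now prove Theorem 1. Write $z=z_q$ and $a=a(q)$, and let $x_2$ be the grid point nearest to $\Gamma/\ell$. The ends of the chain affect scales up to $x_2+10K$ only with negligible probability.

**Averaging the phases.** Multiplying $t$ by $e^u$ is the same as multiplying all bonds by $e^u$. This changes the law of the bonds by at most $CN|u|$ in total variation. Hence

$$\mathbb E|m(t)|^q=\mathbb E\langle|m|^q\rangle+O(N^{-9}),$$

where $\langle\cdot\rangle$ is the time average over $[t,t(1+N^{-10})]$.

Crossing modes with $x^*\le x_2$ have $\varepsilon_kt\ge\sqrt t$, and successive frequencies differ by a factor of at least $e^{8K}$. During one period of the fastest factor in (5) or (6), the other phases move by a negligible amount. The $q$th power of that factor can thus be replaced by its mean, which is $z+O(N^{-5})$. Repeating this for $\nu\le N$ modes gives

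$$\Big\langle\prod_{k=1}^\nu\big(|\cos\varepsilon_kt|\pm N^{-5}\big)_+^q\Big\rangle=(1+o(1))\,z^\nu+\text{negligible}. \tag{7}$$

**Upper bound.** Let $\xi$ be the last bad grid point in $[x_0,x_2]$, or $x_0$ if there is none. Almost surely all zeros in $(\xi+10K,x_2]$ are regular. By (5), (7), Lemma 1(c) and (4),

$$\mathbb E|m|^q\le C\,\mathbb E\,z^{\nu(\xi+10K,\,x_2)}+O(N^{-9})\le C(x_0/x_2)^a\le\ell^C\,\Gamma^{-a}.$$

**Lower bound.** We constrain the smallest and the largest scales, at a cost of powers of $\ell$. For this part, let $W_s$ interpolate $V_s$ linearly up to site $n_0$, and use the Brownian coupling only afterwards. Proposition 2 is unaffected, since it uses $W_s$ only through (G1).

*Small scales.* Let $x_1$ be the grid point nearest to $n_0^2$. Let $\mathcal A$ be the event that:

1. on both sides, $|\ln w_j|\le C\ln n_0$ for $1\le j<n_0$, $V_s(j)\le0$ for odd $j\le n_0$, and $V_s(n_0)\le-\sqrt{n_0}$;
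2. the positive eigenvalues of the two halves of the box satisfy $|\ln\lambda-\ln\mu|\ge n_0^{-10}$;
3. $w_0\le n_0^{-C'}$, for a large constant $C'$;
4. both $W_s$ stay negative from $n_0$ until $\tau_s(x_1)$.

Condition 1 has probability at least $c/n_0$, by the Sparre Andersen estimate for symmetric walks and the Harris inequality. Condition 2 fails with probability $O(n_0^{-5/2})$, by (C1). Condition 3 is independent of the others. Given these, condition 4 has probability at least $n_0/x_1^2$, by gambler's ruin. Thus $\mathbb P(\mathcal A)\ge\ell^{-C}$.

On $\mathcal A$, equations (C2) and (C4), applied to the box, give $d^2\le w_0^2n_0^C$ for its eigenvectors of scale at most $x_0+1$. For large $C'$, Proposition 2(c) then gives $\sum d^2\le1/200$ over all eigenvectors of the chain with scale at most $x_0$. Moreover,

$$\chi_s(x_1)=-1,\qquad r_s(x)\le C\ln n_0-x\quad(x\le x_1).$$

So Proposition 2(a) covers the scales in $[x_0,x_1]$.

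*Intermediate scales.* Estimate (4) holds conditionally on $\mathcal A$, with $x'=x_1$. Indeed, $x-r_s(x)>10K$ for all $x\ge x_1$. By Lemma 1(a), the law of $Z(y)$ for $y\ge x_1$ consists of one atom below $-y/2$ and a density bounded by $C/y$. So the bound $CK^2/x^2$ on the probability of a bad point persists.

Let $\mathcal B$ be the event that $\chi_1(x_2)=\chi_2(x_2)=+1$ and $Z(x_2)\ge x_2/2$. Put $y=x_2/10$. Given any past at scale $y$, the following has probability at least $c$: each negative $\chi_s$ flips once in $[y,2y]$, and no other flip occurs up to $x_2$. Then $\mathcal B$ holds, and $\nu(y,x_2)\le2$ because $Z$ is convex there. Lemma 1(c) and (4) yield

$$\mathbb E\big[z^{\nu(x_1,x_2)};\,\mathcal B,\text{ no bad point in }[x_1,x_2]\,\big|\,\mathcal A\big]\ge\Big(c-\frac{CK}{x_1}\Big)\Big(\frac{x_1}{x_2}\Big)^a . \tag{8}$$

The prefactor is at least $c/2$ for large $N$. On $\mathcal B$ the grid points within $10K$ of $x_2$ are never bad, so the event in (8) belongs to the past at scale $x_2$.

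*Large scales.* On $\mathcal B$, each $W_s$ lies $x_2$ above its minimum at time $\tau_s(x_2)$. We require it to stay above that minimum until the side ends or its range reaches $2\ln t$. By the reflection principle and gambler's ruin, this has probability at least $cx_2/\Gamma\ge c/\ell$ on each side. Then $Z\ge x_2/2$ on $[x_2,2\ln t]$, and Proposition 2(a) applies there.

Freeze the eigenvectors of scale above $2\ln t$. On $G$ and the events above, the hypothesis of (6) holds, with exactly $\nu(x_1,x_2)$ crossing modes. Equations (6)–(8) give

$$\mathbb E|m|^q\ge\ell^{-C}(x_1/x_2)^a-O(N^{-9})\ge\ell^{-C}\,\Gamma^{-a}.$$

Since $\ell$ is comparable to $\ln\Gamma$, Theorem 1 follows. ∎

### 3.3. Distribution of the long-time values

We turn to Theorem 2. The positive eigenvalues of $T$ are analytic in the bonds and tend to the $h_i$ as $J\to0$. They are therefore almost surely rationally independent. By Weyl's theorem, $m_p$ is obtained by replacing the phases $\varepsilon_kt$ with independent uniform angles $\theta_k$.

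Each mode is occupied at most once. So $m$ is a trigonometric polynomial of degree at most one in each angle.

Put $\lambda=\ln\ell$, and now let $x_2$ be the grid point nearest to $\sqrt L/\lambda$. With probability tending to one, $G$ holds and the ends of the chain are not reached by scale $x_2+10K$. The interval $[x_0,x_2]$ is then complete in the sense of section 2.3, again with probability tending to one. We show that only $\lambda^C$ eigenvectors outside this interval matter.

*Scales above $x_2$.* Divide the chain into $O(\lambda^3)$ blocks of even length at most $L/\lambda^3$. The walk has range at most $x_2/2$ in every block, except with probability $C\lambda^3e^{-c\lambda}+o(1)$. The inverse of a block has entries bounded by the exponential of that range (appendix C). No block then has an eigenvalue in $[-e^{-x_2},e^{-x_2}]$. Restoring the removed bonds is a perturbation of rank $O(\lambda^3)$, so $T$ has $O(\lambda^3)$ eigenvalues there.

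*Scales below $x_0$.* Treat the box as a chain of size $N'=2n_0$, with its own parameters $K'$ and $x_0'=(K')^2$. Note that $\ln N'=O(\lambda)$. With probability tending to one, the interval from $x_0'$ to the first grid point of the box above $x_0+1$ is complete and contains at most $\lambda^2$ zeros. By Proposition 2 for the box, all but $\lambda^C$ of its eigenvectors of scale at most $x_0+1$ have $d=O((N')^{-5})$. Proposition 2(c) transfers this to the full chain.

We obtain a set $\mathcal S$ of at most $\lambda^C$ modes such that (6) holds when the angles in $\mathcal S$ are set to zero. The product in (6) runs over the $\nu=\nu(x_0,x_2)$ crossing modes. The bound (5) holds for all angles.

For a polynomial of degree at most two in each of $n$ variables, the supremum of the modulus on the torus is at most $4^n$ times its geometric mean [15]. In one variable this follows by factorizing, and the general case follows by iteration. Hence

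$$\mathbb E_{\theta_{\mathcal S}}\ln|m|\ge\ln|m|_{\theta_{\mathcal S}=0}-|\mathcal S|\ln4 .$$

With probability tending to one, all crossing modes have $|\cos\theta_k|\ge N^{-2}$. Then $\ln(2\prod_k|\cos\theta_k|)-\ln|m|$ is nonnegative by (5). Its mean over $\theta_{\mathcal S}$ is at most $C+\lambda^C\ln4$ by (6). Markov's inequality gives, in probability,

$$\ln|m_p|=\sum_{k=1}^{\nu}\ln|\cos\theta_k|+o(\sqrt{\ln L}).$$

The summands are independent of each other and of $\nu$, with mean $-\ln2$ and variance $\pi^2/12$. Put $Y=\ln(x_2/x_0)=\frac12\ln L+O(\ln\ln L)$. By Lemma 1(b) and the renewal central limit theorem, $\nu$ is asymptotically normal with mean $Y/3$ and variance $7Y/27$. The sum is therefore asymptotically normal with mean $-Y(\ln2)/3$ and variance $Y[\pi^2/36+7(\ln2)^2/27]$. This is Theorem 2. ∎

## 4. Conclusions

We have obtained the exponents of all positive moments of $|m|$ after the critical quench from the ordered state, uniformly in time and system size. They do not depend on the disorder law within the class considered. The relation $b/a=1/2$ is exact. The values (2) lie about ten per cent below the estimates of [2], which came from chains of at most 256 spins.

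The distribution of the plateau differs qualitatively from the one proposed in [2]. That scaling form implies a stretched-exponential typical value and a single exponent for all moments. We find instead the typical value $L^{-(\ln2)/6}\approx L^{-0.116}$ and a strictly increasing exponent $a(q)$. Over the sizes simulated, $L^{0.069}$ is hard to distinguish from a linear function of $\ln L$. As $q\to\infty$, $a(q)$ tends to the exponent $(3-\sqrt5)/2$ of [4], since high moments select samples with few crossing modes.

We have not removed the powers of $\ln\Gamma$ from Theorem 1. We also do not treat the signed average, or the quench from a disordered initial state studied in [2].

## Appendix A. Localization near zero energy

We prove that, for a chain of any length $n$ and all $x\ge1$,

$$\mathbb E\,\mathcal Q_x(i,j)\le Cx\,e^{-c|i-j|/x^2}. \tag{A1}$$

Markov's inequality then shows that (G3) fails with negligible probability. The method is that of Kunz and Souillard [16], applied to off-diagonal disorder in [17]. What we need in addition is the dependence on $x$.

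**Change of variables.** Number the sites from left to right. Almost surely no eigenvector with $E>0$ vanishes at a site, since two independent blocks would then share the eigenvalue $E$. Put

$$y_k=\frac{w_k\psi(k+1)}{E\psi(k)},\qquad y_1=1,\quad y_n=0,\qquad c_k=y_k\psi(k)^2=(1-y_{k+1})\psi(k+1)^2 .$$

Then $w_k^2=E^2y_k(1-y_{k+1})$ and $\psi(k)^2=c_{k-1}+c_k$, so $\sum c_k=1/2$. It suffices to bound the expected sum of $|c_ic_j|^{1/2}$ for $i<j$.

Change variables from $(\ln w_k^2)_k$ and the eigenvalue index to $(\ln E^2,y_2,\dots,y_{n-1})$. In the Jacobian matrix the first column consists of ones, and $(c_k)$ is a left null vector of the other columns. Expanding along the first column, the Jacobian has modulus

$$\frac1{2|c_i|}\prod_{k=2}^{i}|1-y_k|^{-1}\prod_{k=i+1}^{n-1}|y_k|^{-1}.$$

Also $c_j/c_i=\prod_{i<k\le j}y_k/(1-y_k)$. Let $\varphi$ be the density of $\ln w^2$. The bond $k$ contributes the factor $\varphi(\ln[E^2y_k(1-y_{k+1})])$, taken to be zero if the argument of the logarithm is negative. This factor integrates to one against both $dy_k/|y_k|$ and $dy_{k+1}/|1-y_{k+1}|$.

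The variables with $k\le i$ and with $k>j$ therefore carry probability measures. The integral over the remaining variables is a matrix element in $L^2(\mathbb R)$ between two vectors of norm $\|\varphi\|_2$. We obtain

$$\mathbb E\sum_{E\ge e^{-x}}|c_ic_j|^{1/2}\le\tfrac12\|\varphi\|_2^2\int_{e^{-x}\le E\le2}\|(\mathsf B\mathsf I)^{j-i-1}\|\,d\ln E^2,$$

where

$$\mathsf If(y)=f(1-y),\qquad \mathsf Bf(y)=\int_{yy'>0}\frac{\varphi(\ln(E^2yy'))}{\sqrt{yy'}}f(y')\,dy' .$$

It remains to show that $\|\mathsf{BIBIB}\|\le1-c/x^2$.

**The norm bound.** In the coordinate $\ln|y|$ on each half-line, $\mathsf B$ is a convolution with $\varphi$ composed with a reflection. Put $\mathcal E(f)=\|f\|^2-\|\mathsf Bf\|^2$. We have $1-|\hat\varphi(p)|^2\ge c\min(1,p^2)$. Plancherel's theorem then gives $\mathcal E(\mathsf Bf)\le\mathcal E(f)$. It also shows that the unitary dilation by $e^u$ about $0$ moves $f$ by at most $C(1+|u|)\sqrt{\mathcal E(f)}$.

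Let $\|f\|=1$, $f_1=\mathsf Bf$ and $f_2=\mathsf{BI}f_1$, and put

$$\delta=1-\|\mathsf{BI}f_2\|^2=\mathcal E(f)+\mathcal E(\mathsf If_1)+\mathcal E(\mathsf If_2).$$

For $k=1,2$, both $\mathcal E(f_k)$ and $\mathcal E(\mathsf If_k)$ are at most $\delta$. So $f_k$ is almost invariant under dilations about $0$ and about $1$.

A translation by $b\ge0$ is a product of two such dilations, with ratios $1+b$ and $1/(1+b)$. Put $\rho=1+E^{-2}$. Translations by at most $200\rho$ then move $f_k$ by at most $Cx\sqrt\delta$. Among 100 disjoint translates of $[-\rho,\rho]$, one carries norm at most $1/10$. Hence

$$\|f_k1_{|y|\le\rho}\|\le\tfrac1{10}+Cx\sqrt\delta .$$

Because $w\le1$, the restriction of $f_2$ to $|y|>\rho$ depends only on the restriction of $f_1$ to $|y|\le\rho$. Therefore $\sqrt{1-\delta}\le\|f_2\|\le\frac15+Cx\sqrt\delta$. This forces $\delta\ge c/x^2$ and proves (A1).

**Truncation.** Put $x=10\ln t$ and suppose $L>L'=\lceil x^5\rceil$. Let $T'$ retain only the bonds inside the central $L'$ spins. Formula (3) with $T'$ gives the magnetization $m'$ of that shorter chain.

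Let $e$ be a site at the cut and $e'$ an end of the retained segment. For $0\le u\le t$,

$$|\langle e',e^{\mathrm iT'u}e\rangle|=|\langle e',(e^{\mathrm iT'u}-1)e\rangle|\le2\mathcal Q_x(e,e')+te^{-x},$$

with $\mathcal Q_x$ computed for the segment. The right side has mean $O(t^{-9})$.

Now $S_t-S=\mathrm i\int_0^te^{\mathrm iTu}[T,S]e^{-\mathrm iTu}du$, and $[T,S]=[T',S]$ is supported at the cut. Duhamel's formula gives $\mathbb E\|A-A'\|_1=O(t^{-7})$ in trace norm. For contractions, $|\det A-\det A'|\le\|A-A'\|_1$. So the $q$th moments of $|m|$ and $|m'|$ differ by a negative power of $t$.

## Appendix B. Proof of Lemma 1

Suppose $\chi_s(x)=+1$. For $0<u<y-x$, the minimum drops by at least $u$ before $\tau_s(y)$ with probability $(y-x-u)/y$, by gambler's ruin. A drop of $u$ gives $r_s(y)=r_s(x)+y-x-2u$. No drop means no flip, and this has probability $x/y$. The case $\chi_s(x)=-1$ is symmetric, and letting $x\to0$ gives the uniform law. This proves (a).

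The process $(Z,\chi_1,\chi_2)$ is Markov and scale invariant. At a zero of $Z$ we have $\chi_1=\chi_2$ almost surely. So the logarithms of the zeros form a renewal process.

Start at scale $1$ with $Z>0$ immediately afterwards. Let $X$ be the next zero, and put $f(y)=\mathbb E\,\mathrm{sgn}\,Z(y)$. Since $|Z(1)|\le1$, part (a) gives $|f(y)|\le C/y$, uniformly in the initial state.

If the start is itself a zero, then $Z(y)$ is positive unless both increments are uniform, in which case it is symmetric. In this case $f$ equals

$$f_0(y)=1-(1-1/y)^2 .$$

In general, decomposing at $X$ gives $f(y)=\mathbb P(X>y)-\mathbb E[f_0(y/X);X\le y]$. With $\hat f(p)=\int_1^\infty f(y)y^{-p-1}dy$, this becomes

$$\mathbb E X^{-p}=\frac{1-p\hat f(p)}{1+p\hat f_0(p)}=\big(1-p\hat f(p)\big)\frac{(p+1)(p+2)}{2(p^2+3p+1)} .$$

For $f=f_0$ the right side is $1/(p^2+3p+1)$, which proves (b).

In every case the right side is analytic for $\mathrm{Re}\,p>-(3-\sqrt5)/2$. The Laplace transform of a positive measure is singular at its abscissa of convergence. Hence $\mathbb EX^a\le C_z$, uniformly in the initial state, because $a<(3-\sqrt5)/2$.

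Starting from a zero, the renewal equation shows that $\mathbb Ez^{\nu(1,y)}$ has transform $(p+3)/(p^2+3p+1-z)$. Thus

$$\mathbb Ez^{\nu(1,y)}=\frac{(3-a)y^{-a}-a\,y^{a-3}}{3-2a},$$

which lies between $y^{-a}$ and $Cy^{-a}$. Conditioning on $X$ and using $1\le\mathbb EX^a\le C_z$ gives (c). ∎

## Appendix C. Proof of Proposition 2

### C.1. Absence of resonances

Shifting all $\ln w$ in a block of $n$ sites by $u$ shifts the logarithm of each positive eigenvalue $\mu$ by $u$. It changes the law of the bonds by at most $Cn|u|$ in total variation. Averaging over $0\le u\le\sqrt{\kappa/n}$ gives, for any fixed $\lambda>0$,

$$\mathbb P(|\ln\mu-\ln\lambda|\le\kappa)\le C\sqrt{n\kappa}. \tag{C1}$$

Disjoint blocks are independent, so (G2) fails with negligible probability. The same holds for (G1), by the tail assumption and [14].

Condition (G2) also separates the eigenvalues of $T$ itself. Let $0<E<E'$ be two of them. By interlacing, deleting any site $j$ leaves an eigenvalue in $[E,E']$ in the left or the right block. Take the largest $j$ for which the right block has one. Then the blocks $[1,j]$ and $[j+1,N]$ both have one, so $\ln E'-\ln E\ge e^{-\Delta}$. The same holds for the box.

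### C.2. Green functions

Let $T_s$ be the matrix of side $s$ and $e_s$ its first site. For $\eta=e^{-x}\le2$, define

$$g_s=\eta\langle e_s,(T_s^2+\eta^2)^{-1}e_s\rangle,\qquad F=w_0^2g_1g_2 .$$

Then $\eta/g_s$ is the minimum of $\|T_sf\|^2+\eta^2\|f\|^2$ subject to $f(1)=1$. Substitute $f(j)=\pm e^{-V(j)}\phi(j)$ on odd sites, with alternating signs. The form becomes

$$\sum_{j\text{ even}}e^{-2V(j)}[\phi(j-1)-\phi(j+1)]^2+\eta^2\sum_{j\text{ odd}}e^{-2V(j)}\phi(j)^2 .$$

Its minimum is the conductance from site $1$ to ground of a ladder network with $n$ edges. Up to a factor $n$, this equals the maximum over paths to ground of the smallest conductance on the path. A single path gives the lower bound and a cut set gives the upper bound. Therefore

$$\ln g_s=-x+2\min_{j\text{ odd}}\max\Big(x+V_s(j),\ \max_{i\le j}V_s(i)\Big)+O(\ln n). \tag{C2}$$

Replace $V_s$ by $W_s$, and let $x\ge0$. The min–max then equals the maximum of $W_s$ up to $\tau_s(x)$, as one checks for each sign of $\chi_s(x)$. So on $G$,

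$$\ln g_s=r_s(x)-\text{error},\qquad \ln F=2Z(x)+\text{error}, \tag{C3}$$

with errors of size $O(\Delta)$.

### C.3. Part (a)

Let $T\psi=E\psi$ and $\eta=|E|$. Write $\psi_s$ for the restriction of $\psi$ to side $s$. The Schur complement formula gives

$$\psi_s(1)^2\le2\eta^2\langle e_s,(T^2+\eta^2)^{-1}e_s\rangle=\frac{2\eta g_s}{1+F}.$$

Suppose the positive spectra of the two sides are separated by $\kappa$ on the logarithmic scale. Then for one side, say side 2, all eigenvalues $\mu$ satisfy $(\mu-E)^2\ge c\kappa^2(\mu^2+\eta^2)$. Since $\psi_2=-w_0\psi_1(1)(T_2-E)^{-1}e_2$, we obtain

$$d(\psi)^2\le C\kappa^{-2}F\max_s\frac{\psi_s(1)^2}{\eta g_s}\le C\kappa^{-2}F . \tag{C4}$$

With $\kappa=e^{-\Delta}$, this settles the case $Z\le-K$.

For $Z\ge K$, move the cut one bond into side 2, and mark the new quantities by primes. We have $g_2=(\eta+w_1^2g_2')^{-1}$ and $g_1'=(\eta+w_0^2g_1)^{-1}$, so $F'\le1/F$. The transferred site has weight at most $2/F$, because $\eta g_2\le1$. Now (C4) at the new cut proves (a).

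### C.4. Part (b)

First let $\chi_1(x^*)=\chi_2(x^*)=+1$. Each path rises by $x^*+9K$ before any fall of $x^*-9K$. Let $p$ be an even site next to the point where the rise is completed. If this point lies beyond the end of the side, put $p=n_s+1$.

Let $\zeta_s$ be the normalized zero mode of the block $[1,p-1]$, with $\zeta_s(1)>0$. It lives on odd sites, with modulus proportional to $e^{-V_s(j)}$. Therefore

$$\|T_s\zeta_s\|\le e^{-x^*-9K+O(\Delta)},\qquad \zeta_s(1)=e^{(r_s(x^*)-x^*)/2+O(\Delta)} .$$

As $Z(x^*)=0$, the number $\tilde\varepsilon=w_0\zeta_1(1)\zeta_2(1)$ equals $e^{-x^*+O(\Delta)}$.

The inverse of the block $[2,p-1]$ has nonzero entries of modulus $e^{V(i)-V(j)}$, for even $i$ and odd $j>i$. Its norm is thus at most $e^{x^*-9K+O(\Delta)}$. So there is a vector $y_s$ on the even sites of this block with

$$Ty_s=e_s-\zeta_s(1)\zeta_s,\qquad \|y_s\|\le\zeta_s(1)\,e^{x^*-9K+O(\Delta)} . \tag{C5}$$

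The equation at site 1 follows from those at the other sites, because both of its sides are orthogonal to $\zeta_s$.

The vector $\zeta_1-w_0\zeta_1(1)y_2$ is within $e^{-8K}$ of $\zeta_1$. Its image under $T$ is $\tilde\varepsilon\zeta_2+T_1\zeta_1$. The same holds with the sides exchanged. The sum of the two vectors is thus an approximate eigenvector with relative error $O(e^{-8K})$. By the level separation of C.1, there is a true mode with $\varepsilon=\tilde\varepsilon(1+o(1))$, whose sublattice components $u,v$ are within $e^{-7K}$ of $\zeta_1,\zeta_2$.

Let $\psi$ be any other eigenvector with scale within $K$ of $x^*$. It is orthogonal to $u$ and $v$, so (C5) gives

$$|\psi_s(1)|=\big|\zeta_s(1)\langle\psi,\zeta_s\rangle+E\langle\psi,y_s\rangle\big|\le Ce^{-7K}\zeta_s(1).$$

Using $\zeta_s/\zeta_s(1)$ as a trial function for $\eta/g_s$ shows that $\zeta_s(1)^2\le2\eta g_s$. Also $F\le e^{2K+O(\Delta)}$ by (C3). The first inequality in (C4) now makes $d(\psi)$ negligible.

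If instead $\chi_1(x^*)=\chi_2(x^*)=-1$, move the cut by one bond. The new walks are $-V_s+O(\Delta)$, and their rises are completed inside the chain. We again have $\tilde\varepsilon=e^{-x^*+O(\Delta)}$, and $F'\le1/F\le e^{2K+O(\Delta)}$. The preceding argument applies at the new cut.

In both cases, regularity gives $x-r_s(x)\ge6K$ for $|x-x^*|\le K$. Every eigenvector with such a scale therefore has $\psi_s(1)^2\le2\eta g_s\le e^{-5K}$. In particular, moving the cut changes $d$ only negligibly. The eigenvalue equation lets amplitudes grow by at most $3e^\Delta$ per site, hence by $e^{O(\ell^{14})}$ over $2\ell^{12}$ sites. So $u$ and $v$ are negligible in that region, which completes (b).

### C.5. Part (c)

Let $\psi$ have scale at most $x_0$, and let $j$ be a site where $|\psi|$ is largest. By (G3), $|\psi(i)|\le\sqrt N\,e^{-x_0^{3/2}}$ for $|i-j|\ge x_0^4$. If $j$ is farther than $x_0^4$ from the cut, then $d(\psi)$ is negligible.

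Otherwise $\psi$ is concentrated within $2x_0^4$ sites of the cut, and orthonormality allows at most $Cx_0^4$ such vectors. Each solves the eigenvalue equation of the box with an error that is negligible compared with the level spacing $ce^{-\Delta-x_0}$ of C.1. It is therefore negligibly close to an eigenvector of the box, and orthogonal vectors give distinct ones. ∎
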